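\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Normal}{\mathsf{N}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\begin{center}
{\LARGE\bf Markov Chain CLTs:\\[4pt] A Short Proof of the Poisson Characterization}

\bigskip
{\large Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
The Poisson equation is a standard route to central limit theorems (CLTs) for Markov chains.
Brown, Rosenthal and Zhou (2026) established a converse: for a stationary ergodic chain and an integrable function, tightness of the normalized partial sums, a $\sqrt n$-CLT, and the existence of a finite Poisson solution with square-integrable martingale differences are all equivalent.
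Their proof takes the solution from Neveu's potential theory for Harris recurrent chains.
We give a short proof that uses no potential theory, recurrence theory or regeneration.
The martingale difference is found first, by averaging a bounded sequence in a Hilbert space. The Poisson solution is then recovered from its increments, using only the definition of irreducibility.
The same proof covers periodic chains and non-integrable functions on any measurable space.
\end{abstract}

\section{Introduction}

\subsection{Background on the Poisson Equation and CLTs}

Let $(X_n)_{n\ge0}$ be a stationary Markov chain with kernel $P$ and marginal law $\pi$, and let $S_n=\sum_{k=0}^{n-1}h(X_k)$. If $u$ solves the Poisson equation $u-Pu=h$, then
\begin{equation}\label{eq:decomp}
S_n=\sum_{k=0}^{n-1}d(X_k,X_{k+1})+u(X_0)-u(X_n),
\qquad d(x,y)=u(y)-(Pu)(x).
\end{equation}
Gordin and Lif\v{s}ic~\cite{GL} used this identity to deduce a CLT from the martingale CLT when $u\in L^2(\pi)$. Weaker sufficient conditions were later obtained from approximate solutions~\cite{KV,MW,WW}.

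Necessary conditions have also been studied. For irreducible aperiodic chains and $h\in L^2(\pi)$, Chen~\cite[Theorem~II.3.1]{Chen} showed that tightness of $(S_n/\sqrt n)_{n\ge1}$ already forces a CLT. Bednorz, \L atuszy\'nski and Lata\l a~\cite{BLL} characterized the CLT by a second moment condition on excursions of the split chain. Without irreducibility, Cuny and Lin~\cite[Section~2]{CL} showed that tightness for all centered $h\in L^2(\pi)$ is equivalent to the CLT for all such $h$.

Our subject is the main theorem of Brown, Rosenthal and Zhou~\cite[Theorem~2.1]{BRZ} (henceforth BRZ). For an irreducible aperiodic chain on a Polish space and $h\in L^1(\pi)$, it says that tightness and the CLT are each equivalent to the existence of a finite Poisson solution $u$ for which $d(X_0,X_1)$ is square-integrable. BRZ used it to settle five of the seven open problems of H\"aggstr\"om and Rosenthal~\cite{HR}.

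\subsection{Main Result and Comparison with the BRZ Proof}

The difficulty in the theorem is to produce $u$ from tightness. BRZ restrict the chain to a Harris recurrent set and invoke the recurrent potential kernel of Neveu~\cite[Proposition~4.4 and Theorem~5.1]{Neveu}. From it they build an inverse of $I-P$ that is continuous from the centered functions in $L^1(\pi)$ to a weighted $L^1$ space, and this inverse supplies $u$. To bound $d$, they construct approximate solutions from the characteristic function of $S_n$ at an independent geometric time. The continuity of the inverse is then needed twice: to show that these functions solve the equation approximately in $L^1(\pi)$, and to show that they converge to $u$ after centering.

We keep their idea of using characteristic functions, together with their variance estimate, and show that no inverse is needed. The approximate martingale differences are bounded in $L^2$, so suitable averages of them converge. This makes the increments $u_n(X_1)-u_n(X_0)$ of the averaged approximate solutions converge almost surely. Now ``$u_n(y)-u_n(x)$ converges'' is an equivalence relation between states $x$ and $y$, and the chain never leaves its initial class. By irreducibility there is essentially one class, so $u_n-u_n(x_0)$ converges almost everywhere for a suitable state $x_0$. A constant multiple of the limit is the Poisson solution.

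Thus Neveu's theory and the reduction to a Harris chain are replaced by the Banach--Saks theorem in Hilbert space and a few lines about equivalence classes. The random time and the uniform integrability argument also disappear, since a pointwise Taylor estimate is now enough. Integrability of $h$, aperiodicity and the topology of the state space play no role in the equivalence, so Theorem~\ref{th:main} is stated without them. The easy direction, from the Poisson equation to the CLT, is the usual martingale argument, as in~\cite{BRZ}.

\subsection{Organization of the Paper}

Section~\ref{sec:notation} fixes notation. Section~\ref{sec:theorem} states the theorem and derives it from two lemmas, which are proved in Section~\ref{sec:lemmas}. Section~\ref{sec:conclusion} comments on the hypotheses. The Appendix states the Banach--Saks theorem and the martingale CLT.

\subsection{Statement on the Use of AI}

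The argument and the text were produced by Claude, an AI system. The authors of~\cite{BRZ} had no part in this paper.

\section{A Short Proof of the Characterization}

\subsection{Notation and Definitions}\label{sec:notation}

Let $P$ be a Markov kernel on an arbitrary measurable space $(\X,\F)$, and let $\pi$ be a stationary probability distribution. We call $P$ \emph{$\phi$-irreducible} if there is a nonzero measure $\phi$ such that, whenever $x\in\X$ and $\phi(E)>0$, we have $P^k(x,E)>0$ for some $k\ge1$. In~\cite{BRZ}, an ergodic kernel is one that is $\phi$-irreducible and aperiodic. Below, the word ergodic is applied only to stationary sequences, and means that shift-invariant events have probability $0$ or $1$.

We write $\Prob_x,\E_x$ for the chain started at $x$, and $\Prob_\pi,\E_\pi$ for the stationary chain. Tightness and convergence in distribution ($\Rightarrow$) refer to $\Prob_\pi$. The law of $(X_0,X_1)$ is
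\[
\Gamma(dx,dy)=\pi(dx)P(x,dy),
\]
and both of its marginals are $\pi$. Put $\pi(f)=\int f\,d\pi$ and $(Pf)(x)=\int f(y)P(x,dy)$ wherever these integrals exist. By Jensen's inequality, $P$ is a contraction on $L^2(\pi)$.

\subsection{Main Theorem}\label{sec:theorem}

The following statement contains Theorem~2.1 of~\cite{BRZ}.

\begin{theorem}\label{th:main}
Suppose that $P$ is $\phi$-irreducible, $(X_n)_{n\ge0}$ is stationary, and $h\colon\X\to\R$ is measurable. With $S_n=\sum_{k=0}^{n-1}h(X_k)$, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item The sequence $(S_n/\sqrt n)_{n\ge1}$ is tight.
\item There is $\sigma^2\in[0,\infty)$ such that $S_n/\sqrt n\Rightarrow\Normal(0,\sigma^2)$.
\item There is a measurable $u\colon\X\to\R$ such that $P|u|<\infty$ and $(I-P)u=h$ hold $\pi$-a.e., and $d(x,y)=u(y)-(Pu)(x)$ belongs to $L^2(\Gamma)$.
\end{enumerate}
In that case, every $u$ as in (iii) satisfies $\|d\|_{L^2(\Gamma)}^2=\sigma^2$ and
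\begin{equation}\label{eq:identities}
\E_\pi[d(X_0,X_1)\mid X_0]=0\ \text{ a.s.},
\qquad
h(x)=d(x,y)+u(x)-u(y)\ \text{ $\Gamma$-a.e.}
\end{equation}
If moreover $h\in L^1(\pi)$, then $\pi(h)=0$.
\end{theorem}

\begin{remark}
The approximate solutions in our proof are
\[
u_n(x)=\frac1n\sum_{k=1}^n\E_x\left[\frac{\sin(\theta S_k)}{\theta}\right],
\qquad \theta=\frac{t}{\sqrt n},
\]
for a small fixed $t>0$. They are bounded versions of the Ces\`aro means $n^{-1}\sum_{k\le n}\E_x[S_k]$ used by Wu and Woodroofe~\cite{WW}. The idea of exploiting tightness through characteristic functions in this way is due to BRZ, and estimate~\eqref{eq:energy} below is a Ces\`aro version of their Lemma~2.4. The underlying operator $e^{i\theta h}P$ goes back to Nagaev~\cite{Nagaev}. Our passage to the limit also has precedents. Convex combinations of approximate solutions appear in the CLT theory of nonreversible processes~\cite[Chapter~2]{KLO}, and correctors for walks in random environments are built from their increments~\cite{Kozlov}.
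\end{remark}

We need two lemmas, both proved in the next subsection. The first uses only tightness, and the second uses only irreducibility.

\begin{lemma}\label{lem:approx}
If $(S_n/\sqrt n)_{n\ge1}$ is tight, then there are bounded measurable functions $u_n,c_n\colon\X\to\R$ such that, with $d_n(x,y)=u_n(y)-(Pu_n)(x)$,
\begin{gather}
|c_n|\le1,\qquad \pi(c_n)\ge\tfrac12,\qquad \sup_{n}\|d_n\|_{L^2(\Gamma)}<\infty,\label{eq:bounds}\\
(I-P)c_n\to0\quad\text{and}\quad (I-P)u_n-c_nh\to0\quad\text{pointwise.}\label{eq:limits}
\end{gather}
\end{lemma}

\begin{lemma}\label{lem:irred}
Let $P$ be $\phi$-irreducible.
\begin{enumerate}[label=(\alph*)]
\item Let $v_n\colon\X\to\R$ be measurable. If $v_n(y)-v_n(x)$ has a finite limit $\Gamma$-a.e., then this limit equals $v(y)-v(x)$ $\Gamma$-a.e.\ for some measurable $v\colon\X\to\R$.
\item A bounded measurable $f\colon\X\to\R$ with $Pf=f$ $\pi$-a.e.\ is constant $\pi$-a.e. Consequently, the stationary sequence $(X_n)_{n\ge0}$ is ergodic.
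\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Assume (i), and take $u_n,c_n,d_n$ from Lemma~\ref{lem:approx}. The pairs $(c_n,d_n)$ are bounded in the Hilbert space $L^2(\pi)\times L^2(\Gamma)$, so the arithmetic means of some subsequence converge in norm (Lemma~\ref{lem:BS}). By linearity and convexity, all conclusions of Lemma~\ref{lem:approx} remain true when $(u_n,c_n,d_n)_{n\ge1}$ is replaced by a subsequence or by its arithmetic means. We may therefore assume that
\[
c_n\to c\ \text{ in }L^2(\pi),\qquad d_n\to D\ \text{ in }L^2(\Gamma),
\]
and, after taking one more subsequence, that both limits also hold almost everywhere.

By~\eqref{eq:bounds},~\eqref{eq:limits} and the continuity of $P$ on $L^2(\pi)$, we have $|c|\le1$, $\pi(c)\ge1/2$ and $Pc=c$. So $c$ is a positive constant, by Lemma~\ref{lem:irred}(b). The second limit in~\eqref{eq:limits} now gives
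\[
u_n(y)-u_n(x)=d_n(x,y)-(I-P)u_n(x)\longrightarrow D(x,y)-c\,h(x)\qquad\text{$\Gamma$-a.e.}
\]
Lemma~\ref{lem:irred}(a), applied to $v_n=u_n/c$, yields a measurable $u\colon\X\to\R$ with
\begin{equation}\label{eq:increment}
u(y)=u(x)-h(x)+D(x,y)/c\qquad\text{$\Gamma$-a.e.}
\end{equation}
Each $d_n(x,\cdot)$ has mean zero under $P(x,\cdot)$, and conditional expectation is continuous in $L^2$. Hence, for $\pi$-a.e.\ $x$, the function $D(x,\cdot)$ is $P(x,\cdot)$-integrable with mean zero. Integrating~\eqref{eq:increment} against $P(x,dy)$ therefore shows that $P|u|<\infty$ and $Pu=u-h$ $\pi$-a.e. Then~\eqref{eq:increment} reads $d=D/c\in L^2(\Gamma)$, which proves (iii).

Next, let $u$ be any function as in (iii). The identities~\eqref{eq:identities} are immediate from the definition of $d$ and from $u-Pu=h$, and summing the second one gives~\eqref{eq:decomp}. The variables $d(X_k,X_{k+1})$ are stationary, square-integrable martingale differences, and they form an ergodic sequence by Lemma~\ref{lem:irred}(b). Since $u$ is finite and $X_n\sim\pi$, the term $(u(X_0)-u(X_n))/\sqrt n$ tends to $0$ in probability. The martingale CLT (Lemma~\ref{lem:MCLT}) thus gives (ii), with $\sigma^2=\|d\|_{L^2(\Gamma)}^2$.

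Clearly (ii) implies (i). Finally, (i) forces $S_n/n\to0$ in probability. If $h\in L^1(\pi)$, then $S_n/n\to\pi(h)$ by the ergodic theorem, so $\pi(h)=0$.
\end{proof}

\subsection{Proofs of Lemmas~\ref{lem:approx} and~\ref{lem:irred}}\label{sec:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:approx}]
By tightness, we can fix $t>0$ such that $\Prob_\pi(t|S_k|/\sqrt k>1/4)\le1/8$ for all $k\ge1$. Put
\[
\theta=\frac{t}{\sqrt n},\qquad
g_n(x)=\frac1n\sum_{k=1}^n\E_x\bigl[e^{i\theta S_k}\bigr],\qquad
c_n=\operatorname{Re}g_n,\qquad
u_n=\frac{\operatorname{Im}g_n}{\theta}.
\]
Then $|c_n|\le|g_n|\le1$. Since $1-\cos z\le\min\{|z|,2\}$, we have $\E_\pi[1-\cos(\theta S_k)]\le\frac14+\frac28$ for $k\le n$, and so $\pi(c_n)\ge1/2$.

By the Markov property, the operator $f\mapsto e^{i\theta h}Pf$ takes the function $\E_x[e^{i\theta S_k}]$ of $x$ to $\E_x[e^{i\theta S_{k+1}}]$. The difference $e^{i\theta h}Pg_n-g_n$ therefore telescopes, and
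\begin{equation}\label{eq:key}
\bigl|Pg_n-e^{-i\theta h}g_n\bigr|\le\frac2n .
\end{equation}
In particular $|g_n|-|Pg_n|\le2/n$, while $|g_n|+|Pg_n|\le2$. The conditional variance formula and $\pi P=\pi$ give
\begin{equation}\label{eq:energy}
\theta^2\|d_n\|_{L^2(\Gamma)}^2
\le\E_\pi\bigl|g_n(X_1)-(Pg_n)(X_0)\bigr|^2
=\pi\bigl(|g_n|^2-|Pg_n|^2\bigr)\le\frac4n .
\end{equation}
Thus $\|d_n\|_{L^2(\Gamma)}\le2/t$, which completes~\eqref{eq:bounds}.

Combining~\eqref{eq:key} with the bound $|e^{-iz}-1+iz|\le z^2/2$ for real $z$, we get
\[
\bigl|(I-P)g_n-i\theta hg_n\bigr|\le\frac{2+t^2h^2/2}{n}.
\]
At each point of $\X$, the right side is $o(\theta)$ as $n\to\infty$. Taking real parts gives the first limit in~\eqref{eq:limits}. Taking imaginary parts and dividing by $\theta$ gives the second.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:irred}]
Let $\approx$ be an equivalence relation on $\X$ whose graph lies in $\F\otimes\F$ and has $\Gamma$-measure one. Write $[x]$ for the class of $x$. By stationarity and transitivity, $X_k\approx X_0$ for all $k$, almost surely. Hence
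\[
G=\{x: P^k(x,[x])=1\text{ for all }k\ge1\}
\]
satisfies $\pi(G)=1$. For $x\in G$, irreducibility forces $\phi(\X\setminus[x])=0$. Since $\phi\ne0$, any two such classes meet. So all points of $G$ are equivalent.

For (a), let $x\approx y$ mean that $v_n(y)-v_n(x)$ has a finite limit. Fix $x_0\in G$, and set $v=\lim_n(v_n-v_n(x_0))$ on $G$ and $v=0$ elsewhere. This $v$ works because $\Gamma(G\times G)=1$.

For (b), which is standard, let $x\approx y$ mean that $f(x)=f(y)$. This holds $\Gamma$-a.e., because $\E_\pi[(f(X_1)-f(X_0))^2]=2\pi(f(f-Pf))=0$. So $f$ is constant on $G$. If $A$ is a shift-invariant event, then $f(x)=\Prob_x(A)$ satisfies $Pf=f$, and $f(X_n)=\Prob_\pi(A\mid X_0,\dots,X_n)\to\mathbf 1_A$ almost surely. Hence $\mathbf 1_A$ is almost surely constant.
\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}

We have derived the BRZ characterization from the single estimate~\eqref{eq:key} and the definition of irreducibility. Two comments on the hypotheses follow from the proof. First, irreducibility enters only through Lemma~\ref{lem:irred}, so Theorem~\ref{th:main} holds for any stationary chain that satisfies the conclusions of that lemma.

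Second, the case $h\notin L^1(\pi)$ does occur. Let $(\xi_k)_{k\ge0}$ be independent standard Cauchy variables and $X_k=(\xi_k,\xi_{k+1})$, so that $P^2(x,\cdot)=\pi$ for all $x$. For $u(a,b)=a+\sgn b$ we have $(Pu)(a,b)=b$ and $d(X_0,X_1)=\sgn\xi_2$. The non-integrable function $h(a,b)=a-b+\sgn b$ therefore satisfies (i)--(iii) with $\sigma^2=1$.

\bigskip\bigskip
\noindent{\LARGE\bfseries Appendix}

\appendix
\section{Classical Results Used for Theorem~\ref{th:main}}

\begin{lemma}[Banach--Saks theorem~\cite{BS}]\label{lem:BS}
Every bounded sequence $(z_n)_{n\ge1}$ in a Hilbert space has a subsequence $(z_{n_j})_{j\ge1}$ such that $m^{-1}\sum_{j=1}^m z_{n_j}$ converges in norm as $m\to\infty$.
\end{lemma}

\begin{lemma}[Martingale CLT~\cite{Billingsley,Ibragimov}]\label{lem:MCLT}
Suppose that $(Y_k)_{k\ge0}$ is stationary and ergodic, $\E[Y_0^2]<\infty$, and $\E[Y_k\mid Y_0,\dots,Y_{k-1}]=0$ for all $k$. Then $n^{-1/2}\sum_{k=0}^{n-1}Y_k\Rightarrow\Normal(0,\E[Y_0^2])$.
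\end{lemma}

\end{document}
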